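\documentclass[12pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\bH}{\mathbb{H}}
\newcommand{\bL}{\mathbb{L}}
\newcommand{\bS}{\mathbb{S}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\eps}{\varepsilon}
\newcommand{\vf}{\varphi}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator*{\esssup}{ess\,sup}

\title{Short proofs of existence and uniqueness for quadratic backward
stochastic partial differential equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
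Du and Chen proved the existence and uniqueness of bounded weak solutions to
the Cauchy-Dirichlet problem for super-parabolic backward stochastic partial
differential equations with quadratic growth. We give short proofs of both
theorems in their full generality. The unknown is never transformed. Existence
rests on one energy inequality, which gives both the boundedness and the strong
convergence of the gradients and martingale terms of approximate solutions.
Uniqueness follows from It\^o's formula for one explicit function of two
solutions.
\end{abstract}

\section{Introduction}

Let $\cT=[0,T]$, and let $W$ be a $d_0$-dimensional standard Wiener process on
a complete probability space $(\Omega,\mathscr F,\mathbb P)$. Write
$\{\mathscr F_t\}$ for its augmented natural filtration and $\mathscr P$ for
the predictable $\sigma$-algebra. In a bounded open set $\cD\subset\R^d$ we
study the backward stochastic partial differential equation (BSPDE)
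\begin{equation}\label{main}
\left\{
\begin{aligned}
&du=-\big[\dv(a u_x+\sigma q)+f(t,x,u,u_x,q)\big]\,dt+q\cdot dW_t,\\
&u|_{\cT\times\partial\cD}=0,\qquad u(T)=\vf .
\end{aligned}
\right.
\end{equation}
Throughout, the symmetric $d\times d$ matrix $a$ and the $d\times d_0$ matrix
$\sigma$ are $\mathscr P\times\mathscr B(\cD)$ measurable, and the equation is
super-parabolic: for some constants $\kappa,K>0$,
\begin{equation}\label{sp}
\kappa I+\sigma\sigma^*\le 2a\le KI .
\end{equation}
The function $f$ may grow quadratically in $z=(u_x,q)$.

For scalar backward stochastic differential equations (BSDEs), bounded
solutions under quadratic growth were constructed by Kobylanski \cite{Ko}.
Tevzadze \cite{Te} and Briand and Elie \cite{BE} later found more direct
constructions, which require local Lipschitz bounds on the generator. Barrieu
and El Karoui \cite{BK} treated continuous generators through a stability
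theory for quadratic semimartingales.

Du and Chen \cite[Theorems 3.1 and 4.1]{DC} extended Kobylanski's existence and
uniqueness theorems to \eqref{main}, and theirs are the only proofs we know in
this setting. For existence they truncate $f$, make an exponential change of
the unknown, cut off and approximate the new nonlinearity, and transform back
by a lemma on changes of variables in weak solutions. They conclude with two a
priori estimates and a monotone stability theorem, each obtained from its own
exponential test function. For uniqueness they first assume an auxiliary
structure condition, and then reduce to it by a second change of the unknown.

We prove the same two theorems with no change of the unknown and no auxiliary
quadratic equation. For existence, $f$ is replaced by Lipschitz functions that
are no larger than $f$ in absolute value. The resulting solutions $u^n$ are
then uniformly bounded by the ordinary maximum principle, which sees $f$ only
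at $z=0$. The quadratic term is handled by one energy inequality, which for two
approximate solutions reads
\[
\E\int_0^T\!\!\int_\cD|z^n-z^j|^2\,dxdt\le
2\,\E\int_0^T\!\!\int_\cD\sinh(\beta|u^n-u^j|)\,(1+z^n\cdot z^j)\,dxdt .
\]
Its right side is affine in each of $z^n$ and $z^j$, so weak convergence is
enough to pass to the limit. The same inequality, with one solution replaced by
zero, bounds $z^n$. For uniqueness we apply It\^o's formula to
$\big((u^1-u^2)e^{h(u^2)}\big)^m$, with an exponential function $h$ and a large
even integer $m$.

Several ingredients come from earlier work. Inf-convolution was used for BSDEs
by Lepeltier and San Mart\'in \cite{LS}, and its separate application to the
positive and negative parts of a generator appears in Morlais \cite{Mo}.
Exponential test functions as a source of strong convergence go back to
Boccardo, Murat and Puel \cite{BMP}. Comparing two approximate solutions and
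taking a weak limit in one index is the scheme of \cite{Ko,DC}. High powers of
$u^1-u^2$ also occur in \cite{Ko,DC}, following Barles and Murat \cite{BM},
whose change of variables our weight $e^{h}$ replaces. Our contribution is the
above form of the energy inequality, the test function for uniqueness, and the
shorter arguments they allow. The only result on BSPDEs that we quote is the
solvability of the linear equation.

Section 2 recalls that result and proves the It\^o formula we need. Existence
is proved in Section 3 and uniqueness in Section 4.

\section{Notations and preliminaries}

We equip $Q=\Omega\times\cT\times\cD$ with $\mathscr P\times\mathscr B(\cD)$
and the finite measure $d\mathbb P\,dt\,dx$. The integral over $Q$ is written
$\int_Q$, and $\bL^p=L^p(Q)$ has norm $\|\cdot\|_p$, for scalar and vector
fields alike. The spaces $\bH^1_0$ and $\bH^{-1}$ consist of the predictable
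processes in $L^2(\Omega\times\cT;H^1_0(\cD))$ and
$L^2(\Omega\times\cT;H^{-1}(\cD))$, and $\bS^2$ of the adapted processes in
$L^2(\Omega;C(\cT;L^2(\cD)))$. To a pair $(u,q)$ we always attach
$z=(u_x,q)$, with the same superscripts. The arguments $(\omega,t,x)$ are
usually omitted.

Let $A(\cdot,\cdot)$ be the symmetric bilinear form on $\R^{d+d_0}$ with
\[
A(z):=A(z,z)=ap\cdot p+\sigma r\cdot p+\tfrac12|r|^2,\qquad z=(p,r).
\]
By \eqref{sp}, $2A(z)\ge\kappa|p|^2+|r+\sigma^*p|^2$ and
$|\sigma^*p|^2\le K|p|^2$. Hence
\begin{equation}\label{coer}
\mu|z|^2\le A(z)\le(K+1)|z|^2,\qquad \mu:=\kappa/(2+4K).
\end{equation}

\begin{defn}
Let $F\in\bL^1$ and $\vf\in L^2(\Omega,\mathscr F_T;L^2(\cD))$. A pair
$(u,q)\in\bH^1_0\times\bL^2$ is a \emph{solution with data} $(F,\vf)$ if, for
each $\eta\in C_0^\infty(\cD)$ and a.e.\ $(\omega,t)$,
\begin{equation}\label{weak}
\int_\cD(u(t)-\vf)\eta\,dx
=\int_t^T\!\!\int_\cD\big[F\eta-(au_x+\sigma q)\cdot\eta_x\big]dxds
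-\int_t^T\!\!\int_\cD\eta q\,dx\cdot dW_s .
\end{equation}
It is a \emph{weak solution} of \eqref{main} if this holds with $F=f(u,z)$.
\end{defn}

Under the growth conditions below, $f(u,z)\in\bL^1$ whenever $u$ is bounded, so
for bounded $u$ this is the notion of solution used in \cite{DC}.

The following linear result is \cite[Proposition 3.2]{DM} for the triple
$H^1_0(\cD)\subset L^2(\cD)\subset H^{-1}(\cD)$; see also
\cite[Lemma 2.3]{DT}. It needs no regularity of $\partial\cD$.

\begin{lem}\label{linear}
For $F\in\bL^2$ and $\vf\in L^2(\Omega,\mathscr F_T;L^2(\cD))$ there is exactly
one solution $(u,q)$ with data $(F,\vf)$, and $u\in\bS^2$.
\end{lem}

Scalar versions of the next formula are well known \cite{Kr,QT}. Section 4 needs
it for two solutions at once, so we give the proof. It is the smoothing
argument of \cite{Kr}, with the heat semigroup in place of the resolvent.

\begin{lem}\label{ito}
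Let $(u^i,q^i)$ be solutions with data $(F^i,\vf^i)$, $1\le i\le N$, and write
$u,F,\vf$ for the corresponding vectors. Assume that $F\in\bL^2$ or
$u\in\bL^\infty$. Let $\Phi\in C^{1,2}(\cT\times\R^N)$ satisfy
$\Phi_y(t,0)=0$, $|\Phi_{yy}|\le C$ and $|\Phi_t|\le C(1+|y|^2)$. Then for
a.e.\ $(\omega,t)$,
\begin{equation}\label{itof}
\begin{split}
\int_\cD\Phi(t,u(t))\,dx={}&\int_\cD\Phi(T,\vf)\,dx
+\int_t^T\!\!\int_\cD\big[\Phi_iF^i-\Phi_{ij}A(z^i,z^j)-\Phi_t\big]dxds\\
&-\int_t^T\!\!\int_\cD\Phi_i\,q^i\,dx\cdot dW_s ,
\end{split}
\end{equation}
and the last term has mean zero. Here $\Phi_i=\Phi_{y^i}$,
$\Phi_{ij}=\Phi_{y^iy^j}$ and $\Phi_t$ are evaluated at $(s,u(s,x))$, and
repeated indices are summed. If $F\in\bL^2$, then \eqref{itof} holds a.s.\ for
all $t$.
\end{lem}

\begin{proof}
Let $P_\eps$ be the Dirichlet heat semigroup of $\cD$ (see
\cite[Chapters 1 and 2]{Da}). It is symmetric, contracts $L^\infty$, and is a
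strongly continuous contraction semigroup on $L^1$, $L^2$, $H^1_0$ and
$H^{-1}$. For $\eps>0$ it maps $L^2$ boundedly into $H^1_0\cap L^\infty$, hence
$H^{-1}$ and $L^1$ into $L^2$. A subscript $\eps$ will denote its action.

Each $\eta\in H^1_0\cap L^\infty$ is the limit, in $H^1_0$ and a.e., of a
uniformly bounded sequence in $C_0^\infty(\cD)$, and may therefore be used in
\eqref{weak}. Put $g^i=\dv(au^i_x+\sigma q^i)\in\bH^{-1}$. Taking
$\eta=P_\eps e$, with $e$ running through a basis of $L^2(\cD)$, we get
\[
u^i_\eps(t)=\vf^i_\eps+\int_t^T(g^i_\eps+F^i_\eps)\,ds
-\int_t^Tq^i_\eps\cdot dW_s\quad\text{in }L^2(\cD),
\ \text{for a.e. }(\omega,t).
\]
Apply the ordinary It\^o formula for a.e.\ $x$, and integrate over $\cD$ by the
stochastic Fubini theorem. This gives \eqref{itof} for the smoothed fields,
except that $-\int_\cD\Phi_{ij}A(z^i,z^j)\,dx$ is replaced by
\begin{equation}\label{repl}
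\langle g^i_\eps,\Phi_i(s,u_\eps)\rangle
-\frac12\int_\cD\Phi_{ij}(s,u_\eps)\,q^i_\eps\cdot q^j_\eps\,dx .
\end{equation}

As $\eps\to0$ we have $u_\eps\to u$ in $\bH^1_0$, $q^i_\eps\to q^i$ in $\bL^2$
and $g^i_\eps\to g^i$ in $\bH^{-1}$. Since $\Phi_y(s,0)=0$ and $\Phi_{yy}$ is
bounded and continuous, $\Phi_i(\cdot,u_\eps)\to\Phi_i(\cdot,u)$ in $\bH^1_0$.
Integration by parts then shows that \eqref{repl} tends to
$-\int_\cD\Phi_{ij}A(z^i,z^j)\,dx$ in $L^1(\Omega\times\cT)$. Next,
$\Phi_i(\cdot,u_\eps)F^i_\eps\to\Phi_iF^i$ in $\bL^1$, because either
$F_\eps\to F$ in $\bL^2$, or $F_\eps\to F$ in $\bL^1$ and $u_\eps$ is uniformly
bounded. The terms with $\Phi$ and $\Phi_t$ converge because these functions
are continuous and grow at most quadratically.

Finally, the stochastic integrands converge for a.e.\ $(\omega,s)$ and are
dominated by $CU\sum_i\|q^i(s)\|_{L^2(\cD)}$, where
$U=\esssup_s\|u(s)\|_{L^2(\cD)}$. In both cases $U\in L^2(\Omega)$, by
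Lemma \ref{linear} or by boundedness. By the Burkholder-Davis-Gundy inequality
the stochastic integrals converge, and the limit has mean zero. If
$F\in\bL^2$, both sides of \eqref{itof} are continuous in $t$.
\end{proof}

If $u$ is bounded, then so is $\vf$ (let $t\uparrow T$ in \eqref{weak}). In
that case Lemma \ref{ito} applies to every $\Phi\in C^2(\R^N)$ with
$\Phi_y(0)=0$, since $\Phi$ may be modified outside a large ball.

\begin{cor}\label{lip}
Suppose that $f$ is measurable, uniformly Lipschitz in $(v,z)$, and
$f(0,0)\in\bL^2$. Then \eqref{main} has a weak solution for every
$\vf\in L^2(\Omega,\mathscr F_T;L^2(\cD))$.
\end{cor}

\begin{proof}
Map $F\in\bL^2$ to $f(u,z)\in\bL^2$, where $(u,q)$ is given by
Lemma \ref{linear}. For two inputs, let $G,w,\zeta$ be the differences of
$F,u,z$. In the norm $\|G\|^2=\int_Qe^{\beta t}|G|^2$, Lemma \ref{ito} with
$\Phi=e^{\beta t}y^2$ gives $\beta\|w\|^2+2\mu\|\zeta\|^2\le2\|w\|\|G\|$. Thus
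$\|w\|\le2\|G\|/\beta$ and $\|\zeta\|^2\le2\|G\|^2/(\mu\beta)$, and the map is
a contraction for large $\beta$.
\end{proof}

\section{The existence of solutions}

The hypotheses of this section are those of \cite[Theorem 3.1]{DC}.

\medskip
\noindent(\textbf{H}1) The function $f(\omega,t,x,v,z)$ is
$\mathscr P\times\mathscr B(\cD)$ measurable in $(\omega,t,x)$ and continuous
in $(v,z)\in\R\times\R^{d+d_0}$. For some nonnegative
$\lambda_0\in\bL^\infty$, some constant $\lambda_1>0$ and some increasing
$\gamma:\R_+\to\R_+$,
\[
|f(t,x,v,z)|\le\lambda_0(t,x)+\lambda_1|v|+\gamma(|v|)|z|^2 .
\]
(\textbf{H}2) The terminal value $\vf$ is
$\mathscr F_T\times\mathscr B(\cD)$ measurable and essentially bounded.

\begin{thm}\label{exist}
Under \eqref{sp}, {\rm(\textbf{H}1)} and {\rm(\textbf{H}2)}, BSPDE \eqref{main}
has a weak solution $(u,q)\in\bH^1_0\times\bL^2$ with
$u\in\bS^2\cap\bL^\infty$.
\end{thm}

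\subsection{Boundedness and convergence}

We first record the usual maximum principle. It will both bound and order the
approximate solutions.

\begin{lem}\label{max}
Let $(u,q)$ be a solution with data $(F,\vf)$, where $F\in\bL^2$. Let
$\rho\in C^1(\cT)$ be nonnegative, with $\vf\le\rho(T)$. If, for some constant
$L>0$,
\[
F+\rho'\le L(u-\rho+|z|)\quad\text{a.e.\ on }\{u>\rho\},
\]
then $u\le\rho$ a.e.
\end{lem}

\begin{proof}
Define $\psi_n$ by $\psi_n''(s)=2\min(ns^+,1)$ and $\psi_n(0)=\psi_n'(0)=0$.
Since $\rho\ge0$, Lemma \ref{ito} applies to $\psi_n(y-\rho(t))$. Take
expectations and let $n\to\infty$. With $Y=(u-\rho)^+$, dominated convergence
gives
\[
\E\int_\cD Y(t)^2dx
=2\,\E\int_t^T\!\!\int_\cD\big[Y(F+\rho')-\mathbf 1_{\{Y>0\}}A(z)\big]dxds .
\]
By \eqref{coer} the bracket is at most $(L+L^2/(4\mu))Y^2$, so $Y=0$ by
Gronwall's inequality.
\end{proof}

The next proposition deals with the quadratic growth. Its sequence need not be
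monotone.

\begin{prop}\label{conv}
Let $(u^n,q^n)$ be solutions with data $(F^n,\vf)$, where $F^n\in\bL^2$.
Suppose that $u^n\to u$ a.e.\ and that, for some constants $M,C_0>0$,
\begin{equation}\label{bds}
|u^n|\le M,\qquad |F^n|\le C_0(1+|z^n|^2).
\end{equation}
Then a subsequence of $(z^n)$ converges strongly in $\bL^2$.
\end{prop}

\begin{proof}
Let $(\bar u,\bar q)$ be any solution, with data $(\bar F,\bar\vf)$ and
$\bar F\in\bL^2$, that also obeys the bounds \eqref{bds}. Put $w=u^n-\bar u$.
Then
\[
|F^n-\bar F|\le C_0(2+|z^n|^2+|\bar z|^2)
=C_0|z^n-\bar z|^2+2C_0(1+z^n\cdot\bar z).
\]
Take $\beta=2C_0/\mu$ and $\Phi(y)=(\cosh\beta y-1)/(\beta C_0)$, so that
$C_0|\Phi'(y)|=\sinh\beta|y|$ and $\mu\Phi''(y)=2\cosh\beta y\ge1+\sinh\beta|y|$.
By \eqref{coer},
\[
\Phi'(w)(F^n-\bar F)-\Phi''(w)A(z^n-\bar z)
\le-|z^n-\bar z|^2+2\sinh(\beta|w|)(1+z^n\cdot\bar z).
\]
Since $\Phi\ge0$, Lemma \ref{ito} for $w$ at $t=0$ yields
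\begin{equation}\label{key}
\|z^n-\bar z\|_2^2\le\E\int_\cD\Phi(\vf-\bar\vf)\,dx
+2\int_Q\sinh(\beta|u^n-\bar u|)\,(1+z^n\cdot\bar z).
\end{equation}

First take the zero solution, with data $(0,0)$, in \eqref{key}. This shows
that $(z^n)$ is bounded in $\bL^2$. Pass to a subsequence with a weak limit
$z$.

Next take $(\bar u,\bar q)=(u^j,q^j)$, so that the terminal term vanishes, and
let $j\to\infty$. Put $S_n=\sinh(\beta|u^n-u|)$. By dominated convergence,
$\sinh(\beta|u^n-u^j|)z^n\to S_nz^n$ strongly in $\bL^2$, while $z^j\to z$
weakly. The norm being weakly lower semicontinuous, we obtain
\[
\|z^n-z\|_2^2\le2\int_QS_n(1+z^n\cdot z)
\le2\|S_n\|_1+2\|z^n\|_2\|S_nz\|_2 .
\]
The $S_n$ are uniformly bounded and tend to zero a.e., so the right side tends
to zero.
\end{proof}

\subsection{Proof of Theorem \ref{exist}}

\emph{Step 1. Approximation.} For a continuous function $g\ge0$ of $y=(v,z)$,
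let
\[
g_n(y)=\inf_{y'}\{g(y')+n|y-y'|\}.
\]
Then $g_n$ is $n$-Lipschitz and $0\le g_n\uparrow g$, locally uniformly by
Dini's theorem. The infimum may be taken over rational $y'$, so measurability
in parameters is preserved. For each $(\omega,t,x)$ set
\[
f^{n,m}=(f^+)_n-(f^-)_m .
\]
This function is $(n+m)$-Lipschitz, nondecreasing in $n$ and nonincreasing in
$m$. Moreover $|f^{n,m}|\le|f|$, and $f^{n,m}\to f$ locally uniformly in
$(v,z)$ as $n,m\to\infty$. By Corollary \ref{lip}, equation \eqref{main} with
$f^{n,m}$ in place of $f$ has a weak solution $(u^{n,m},q^{n,m})$.

\medskip
\emph{Step 2. Bound and order.} Let $\rho\ge0$ solve
\[
\rho'=-\|\lambda_0\|_\infty-\lambda_1\rho,\qquad
\rho(T)=\|\vf\|_{L^\infty(\Omega\times\cD)} .
\]
Since $|f^{n,m}(v,0)|\le|f(v,0)|\le\|\lambda_0\|_\infty+\lambda_1|v|$, we have
\[
|f^{n,m}(v,z)|+\rho'\le\lambda_1(|v|-\rho)+(n+m)|z| .
\]
Lemma \ref{max}, applied to $\pm u^{n,m}$, gives
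$|u^{n,m}|\le\rho\le M:=1+\rho(0)$.

If $n\le n'$ and $m\ge m'$, then $f^{n,m}\le f^{n',m'}$. Hence the difference
$w=u^{n,m}-u^{n',m'}$ has data $(G,0)$ with
$G\le(n+m)(|w|+|z^{n,m}-z^{n',m'}|)$. Lemma \ref{max} with barrier $0$ gives
$w\le0$.

The bounded monotone limits $u^{n,\infty}=\lim_mu^{n,m}$ and
$u=\lim_nu^{n,\infty}$ therefore exist a.e., and $|u|\le M$. Choose $m_n\ge n$
with $\|u^{n,m_n}-u^{n,\infty}\|_1\le2^{-n}$, and put
\[
(u^n,q^n)=(u^{n,m_n},q^{n,m_n}),\qquad F^n=f^{n,m_n}(u^n,z^n)\in\bL^2 .
\]
Then $u^n\to u$ a.e.

\medskip
\emph{Step 3. Passage to the limit.} As $|F^n|\le|f(u^n,z^n)|$, the bounds
\eqref{bds} hold with $C_0=\|\lambda_0\|_\infty+\lambda_1M+\gamma(M)$. By
Proposition \ref{conv}, along a subsequence $z^n$ converges in $\bL^2$ and
a.e. Thus $(u^n,q^n)\to(u,q)$ in $\bH^1_0\times\bL^2$ for some $q$. Locally
uniform convergence of $f^{n,m_n}$ gives $F^n\to f(u,z)$ a.e. The majorants
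$C_0(1+|z^n|^2)$ converge in $\bL^1$, so $F^n\to f(u,z)$ in $\bL^1$ as well.
Each term of \eqref{weak} now converges in $L^1(\Omega\times\cT)$, and $(u,q)$
is a weak solution of \eqref{main}.

Finally, Lemma \ref{ito} with $\Phi=y^2$, the bound $|u^n-u^j|\le2M$ and Doob's
inequality give
\[
\E\sup_{t\in\cT}\|u^n(t)-u^j(t)\|^2_{L^2(\cD)}
\le4M\|F^n-F^j\|_1+16M|\cD|^{1/2}\|q^n-q^j\|_2 .
\]
So $(u^n)$ is a Cauchy sequence in $\bS^2$, and $u\in\bS^2$. \qed

\section{The uniqueness of solutions}

Fix $M>0$. In this section we assume the following.

\medskip
\noindent(\textbf{H}3) The function $f$ is measurable as in (\textbf{H}1) and
differentiable in $(v,z)$. There are $\Lambda>0$, $l\in L^1(\cT)$,
$k\in L^2(\cT)$ and, for each $\eps>0$, a function $l_\eps\in L^1(\cT)$, such
that for $|v|\le M$,
\[
|f|\le l(t)+\Lambda|z|^2,\qquad |f_z|\le k(t)+\Lambda|z|,\qquad
|f_v|\le l_\eps(t)+\eps|z|^2 .
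\]
This is implied by the hypothesis of \cite[Theorem 4.1]{DC}, where $l$ is
bounded and the last inequality is required for all $v\in\R$.

\begin{thm}\label{uniq}
Under \eqref{sp} and {\rm(\textbf{H}3)}, BSPDE \eqref{main} has at most one
weak solution $(u,q)$ with $|u|\le M$.
\end{thm}

\begin{proof}
Given two such solutions, write
\[
w=u^1-u^2,\quad \zeta=z^1-z^2,\quad G=f(u^1,z^1)-f(u^2,z^2),
\]
and abbreviate $u=u^2$, $z=z^2$, $F=f(u,z)$. We apply Lemma \ref{ito} to the
pair $(w,u)$ and the function
\[
\Phi(w,u)=\big(we^{h(u)}\big)^m,\qquad h(u)=\beta^{-1}e^{\beta(u-M)},
\]
where $\beta>0$ and the even integer $m\ge4$ will be chosen in this order. Put
$\theta=h'(u)$ and $\eps=e^{-2\beta M}$. Then $\eps\le\theta\le1$ and
$h''(u)=\beta\theta$.

Where $w=0$, the function $\Phi$ and its first two derivatives vanish. Where
$w\ne0$, we have $\Phi_w=m\Phi/w$, $\Phi_u=m\theta\Phi$ and
\[
\Phi_{ww}=m(m-1)\Phi/w^2,\qquad \Phi_{wu}=m^2\theta\Phi/w,\qquad
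\Phi_{uu}=(m^2\theta^2+m\beta\theta)\Phi .
\]
With $\xi=\zeta/w$, the bracket in \eqref{itof} therefore equals $m\Phi R$,
where
\begin{equation}\label{R}
R=\frac Gw+\theta F+A(\xi)-\beta\theta A(z)-mA(\xi+\theta z).
\end{equation}
We show that the last two terms absorb the first three, up to an integrable
function of $t$.

By the mean value theorem, first in $v$ and then in $z$,
\[
|G|\le(l_\eps+\eps|z|^2)|w|+(k+\Lambda|z|+\Lambda|\zeta|)|\zeta| .
\]
Divide by $|w|$ and use $|\zeta|\le2M|\xi|$, $k|\xi|\le k^2+|\xi|^2$ and
$|z||\xi|\le\theta|z|^2+|\xi|^2/\theta$. Together with
$|F|\le l+\Lambda|z|^2$, \eqref{coer} and $\eps\le\theta\le1$, this gives
\[
\frac Gw+\theta F+A(\xi)\le b(t)+C_1\Big(\theta|z|^2+\frac{|\xi|^2}\theta\Big),
\]
where $b=l_\eps+l+k^2\in L^1(\cT)$ and $C_1=2+K+2\Lambda(1+M)$. Since
$|\xi|^2\le2|\xi+\theta z|^2+2\theta^2|z|^2$, it follows from \eqref{R} and
\eqref{coer} that
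\[
R\le b(t)+(3C_1-\mu\beta)\,\theta|z|^2
+\Big(\frac{2C_1}\eps-\mu m\Big)|\xi+\theta z|^2 .
\]
The constant $C_1$ depends on neither $\beta$ nor $m$. Take $\beta=3C_1/\mu$,
which fixes $\eps$, and then $m\ge2C_1/(\mu\eps)$. Then $R\le b(t)$.

The terminal value of $w$ is zero. So by Lemma \ref{ito} the bounded
nonnegative function $\phi(t)=\E\int_\cD\Phi(w(t),u(t))\,dx$ satisfies
\[
\phi(t)\le m\int_t^Tb(s)\phi(s)\,ds\quad\text{for a.e. }t .
\]
Gronwall's inequality gives $\phi=0$ a.e., that is, $u^1=u^2$. Now
Lemma \ref{ito} for $w=0$ and the function $y^2$ gives $\int_QA(\zeta)=0$,
whence $q^1=q^2$.
\end{proof}

\end{document}
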